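\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Lo}{\mathbb L}
\newcommand{\Pc}{\mathcal P}
\newcommand{\id}{{\sf id}}
\newcommand{\Aut}{{\sf Aut}}
\def\Re{{\sf Re}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem**}{Theorem \mynumber}
\newenvironment{theorem*}[1]
  {\newcommand{\mynumber}{\ref{#1}}\begin{theorem**}}
  {\end{theorem**}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Normal non-metrizable complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

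\begin{abstract}
We construct in every dimension $n\geq 2$ a complex manifold which is collectionwise normal and not metrizable. The construction is carried out in ZFC, and the manifold is an increasing union of $\aleph_1$ copies of $\C^n$. We also prove that no product of the long line with a manifold carries a complex structure.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In this paper manifolds are connected and Hausdorff, and no countability axiom is assumed. For such a space metrizability, paracompactness, the Lindel\"of property and second countability are equivalent \cite{Nyikos84}.

T. Rad\'o proved in 1925 \cite{Rado} that every Riemann surface is metrizable. In 1953 E. Calabi and M. Rosenlicht \cite{CR} showed that this fails in higher dimension. Their surface is separable and has a closed discrete subset of the cardinality of the continuum. By Jones' lemma it is therefore not normal, so that neither Urysohn's lemma nor Tietze's theorem holds on it.

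For real manifolds normality is far from implying metrizability. The long line is collectionwise normal, and it has real analytic structures \cite{Kneser}. M.~E. Rudin \cite{Rudin90} constructed in ZFC a separable normal manifold which is not metrizable. Perfect normality behaves differently. Under the continuum hypothesis there are perfectly normal non-metrizable manifolds \cite{RZ}, even smooth ones \cite{KZ}, while under Martin's axiom and the negation of the continuum hypothesis there are none \cite{Rudin79}.

Rudin \cite{RudinProblems} asked whether a perfectly normal non-metrizable manifold can be complex analytic. By the result just quoted, no such example can be produced in ZFC. There remains the question whether normality itself restores Rad\'o's theorem.

\begin{problem}\label{question}
Is every normal complex manifold metrizable?
\end{problem}

We know of no counterexample in the literature. The obvious candidates, products of the long line with a manifold, do not carry any complex structure (Theorem \ref{longline} below). Our main result answers Problem \ref{question} in the negative, without additional set-theoretic axioms.

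\begin{theorem*}{main}
For every $n\geq 2$ there exists a complex manifold $M$ of dimension $n$ which is collectionwise normal, countably paracompact and not metrizable. Moreover:
\begin{enumerate}
\item every countable subset of $M$ lies in a dense open subset biholomorphic to $\C^n$; in particular $M$ is separable;
\item any two closed non-Lindel\"of subsets of $M$ intersect;
\item $M$ contains a closed copy of the ordinal space $\omega_1$;
\item every holomorphic function on $M$ is constant.
\end{enumerate}
\end{theorem*}

The restriction $n\geq2$ is necessary by \cite{Rado}, and by \cite{Rudin79} one cannot ask for perfect normality in ZFC. We do not address Rudin's question under additional axioms.

The manifold $M$ is the direct limit of a family of univalent maps $g_{\alpha,\beta}\colon\C^n\to\C^n$, $\alpha\leq\beta<\omega_1$. Thus it is the union of an increasing chain of open sets $M_\alpha\cong\C^n$. Countable unions of this kind are called long $\C^n$'s, and they need not be Stein \cite{Wold10}\cite{BF}. E.~F. Wold \cite{Wold05} proved that such a union is $\C^n$ when the inclusions are Runge. At limit ordinals we obtain the biholomorphism with $\C^n$ as a limit of transition maps corrected by automorphisms. This is the technique of \cite{Wold05}, and the one used for Loewner chains in \cite{Arosio}\cite{ABW}.

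To obtain normality the corrections must do two more things.

First, they must prevent the existence of two disjoint closed non-Lindel\"of sets. We exhaust each layer $M_{\xi+1}\setminus M_\xi$ by compact sets. We arrange that, as $\xi$ increases to a limit ordinal $\lambda$, the $m$-th compact set converges to a point which depends only on $\lambda$. (For related constructions on the tangent bundle of the long line see \cite{Nyikos92}.) By the maximum principle this cannot be done if the polynomial hulls of these compact sets reach too far into $M_\xi$. Hence we need a Fatou--Bieberbach domain whose complement is convex in a suitable sense.

Second, a closed subset of $M$ which lies in $M_\alpha$ must have a closed neighborhood which lies in $M_\alpha$. This holds if the growth of the uncountably many maps $g_{\alpha,\beta}$, $\beta>\alpha$, is eventually dominated by a single function. Such a bound is automatic when the bounding number $\mathfrak b$ is larger than $\aleph_1$, but not in general. We obtain it by measuring all approximations on a fixed scale, and by allowing a loss of only $o(k)$ levels at level $k$. As in the classical construction of an Aronszajn tree, this margin can be preserved at every countable ordinal.

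\section{Preliminaries}\label{preliminaries}

Fix $n\geq 2$. We denote by $\B(r)$ the closed Euclidean ball of radius $r$ centered at the origin, by $\B^\circ(r)$ its interior, and we set
$$H(s)=\{z\in\C^n:\Re z_1\geq s\}.$$
Composition of maps is often written as a product. A map is {\sl univalent} if it is holomorphic and injective.

The following is the push-out method of Dixon and Esterle \cite{DE}, in the form given in \cite[Section 4.4]{Forstneric}.

\begin{theorem}\label{pushout}
Let $\Delta_0\subset\Delta_1\subset\cdots$ be compact sets with union $\C^n$. Let $0<\varepsilon_k<{\rm dist}(\Delta_{k-1},\C^n\setminus\Delta_k)$ and $\sum_k\varepsilon_k<\infty$. Suppose that $\Psi_k\in\Aut(\C^n)$ satisfies $|\Psi_k-\id|<\varepsilon_k$ on $\Delta_k$ for all $k\geq1$. Then the maps $F_k=\Psi_k\cdots\Psi_1$ converge uniformly on compacta of the open set $\Omega=\bigcup_kF_k^{-1}(\Delta_k)$ to a biholomorphism $F\colon\Omega\to\C^n$.
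\end{theorem}

We need only a simple case of the Anders\'en--Lempert theorem \cite{AL}.

\begin{lemma}\label{contraction}
Let $K_1,K_2\subset\C^n$ be disjoint compact convex sets, let $P$ be an open set not contained in $K_1$, and let $\varepsilon>0$. There exists $T\in\Aut(\C^n)$ such that $|T-\id|<\varepsilon$ on $K_1$ and $T(K_2)\subset P$.
\end{lemma}
\begin{proof}
Let $\psi$ be an affine automorphism with $\psi(K_2)\subset P\setminus K_1$. The union of two disjoint compact convex sets is polynomially convex, and this applies to $K_1\cup K_2$ and to $K_1\cup\psi(K_2)$. By \cite[Theorem 2.3]{FR} (see also \cite[Section 4.12]{Forstneric}) there are automorphisms which are arbitrarily close to $\id$ on $K_1$ and to $\psi$ on $K_2$.
\end{proof}

\begin{lemma}\label{hurwitz}
Let $\sigma\colon\C^n\to\C^n$ be a locally uniform limit of univalent maps. Assume $|\sigma-\id|\leq 1/r$ on $\B(r)$, where $r>1$. Then $\sigma$ is univalent and $\sigma(\B(r))\supset\B(r-1)$.
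\end{lemma}
\begin{proof}
By the Cauchy estimates $\|d_0\sigma-\id\|\leq r^{-2}<1$. Hence $\sigma$ is nondegenerate, and it is univalent by Hurwitz's theorem. If $y\in\B(r-1)$, the map $z\mapsto y+z-\sigma(z)$ sends $\B(r)$ to itself, and so it has a fixed point.
\end{proof}

A {\sl club} is a closed unbounded subset of $\omega_1$. The limit points of an unbounded subset of $\omega_1$ form a club, and a countable intersection of clubs is a club.

We use two facts about a normal space \cite[2.1.14 and 5.2.2]{Engelking}. Every countable discrete family of closed sets can be separated by disjoint open sets. The space is countably paracompact if and only if every decreasing sequence of closed sets $A_i$ with empty intersection admits open sets $G_i\supset A_i$ with empty intersection.

\section{A Fatou--Bieberbach map with convex complement}\label{modelsection}

\begin{proposition}\label{model}
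There exists a univalent map $J\colon\C^n\to\C^n$ with dense image such that the closed set $Z=\C^n\setminus J(\C^n)$ contains the origin and has the following property. For every compact set $C\subset Z$ and all $R,\varepsilon>0$ there exists $S\in\Aut(\C^n)$ such that
$$|SJ-\id|<\varepsilon\ \text{ on }\B(R),\qquad S(C)\subset H(R).$$
\end{proposition}
\begin{proof}
Taking the product with the identity of $\C^{n-2}$, we may assume $n=2$. Choose nonempty open sets $O_k\subset\B(k)$, $k\geq1$, such that every nonempty open subset of $\C^2$ contains one of them.

Set $x_0(z)=z_1$, $x_1(z)=z_2$, $\rho_0=1$, $\rho_1=2$. We define recursively, for $k\geq1$,
$$x_{k+1}=x_{k-1}+e_k(x_k),\qquad e_k(\zeta)=\exp\big(N_k(\zeta-\rho_k-1)\big).$$
Let $\Psi_k(z)=(z_1+e_k(z_2),z_2)$ for odd $k$, and $\Psi_k(z)=(z_1,z_2+e_k(z_1))$ for even $k$. The automorphism $F_k=\Psi_k\cdots\Psi_1$ equals $(x_{k+1},x_k)$ for odd $k$ and $(x_k,x_{k+1})$ for even $k$. In particular each $x_k$ is an open map.

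The real constants are chosen as follows. Given $x_0,\dots,x_k$ and $\rho_k$, first take
\begin{equation}\label{rho}
\rho_{k+1}\geq1+\max\Big(\rho_k,\ \max_{\B(k)}|x_{k-1}|\Big).
\end{equation}
Then take $N_k$ so large that $e^{N_k}>\max(2^k,\rho_{k+1}+2)$, and that $e_k(x_k(p_k))$ is a negative real number at some point $p_k\in O_k$. This is possible because $x_k(O_k)$ contains a vertical segment.

We have $|e_k(\zeta)|<2^{-k}$ for $\Re\zeta\leq\rho_k$. Hence Theorem \ref{pushout} applies, with $\Delta_k$ the closed bidisc of radius $\rho_k$. It gives a biholomorphism $F\colon\Omega\to\C^2$. We claim that
\begin{equation}\label{trap}
z\in\B(k),\quad\Re x_k(z)\leq\rho_k\quad\Longrightarrow\quad z\in\Omega.
\end{equation}
Indeed, for such a point $|x_{k+1}(z)|\leq|x_{k-1}(z)|+1\leq\rho_{k+1}$ by (\ref{rho}). By induction $\Re x_j(z)\leq\rho_j$ for all $j\geq k$, and therefore $|x_{j+1}(z)-x_{j-1}(z)|<2^{-j}$. Thus the sequence $F_j(z)$ is bounded, and it lies in $\Delta_j$ for large $j$.

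Since $\Re x_{k+1}(p_k)\leq|x_{k-1}(p_k)|\leq\rho_{k+1}$, we get $p_k\in\Omega$ from (\ref{trap}). Hence $\Omega$ is dense. At the point $p=(0,\rho_1+2)$ all the $x_k$ are real and nonnegative, and by induction $x_{k+1}(p)\geq e^{N_k}>\rho_{k+1}+2$. Hence $p\notin\Omega$.

The maps $F_kF^{-1}$ converge to $\id$ uniformly on compacta. If $C\subset\C^2\setminus\Omega$ is compact, then (\ref{trap}) gives $F_k(C)\subset H(\rho_k)$ for all large even $k$. Therefore $J=F^{-1}-p$ has the required properties, with $S(z)=F_k(z+p)$ and $k$ large and even.
\end{proof}

From now on $J$ and $Z$ are fixed. Since $0$ lies in the closure of $J(\C^n)$ but not in $J(\C^n)$, the open set $J^{-1}(\B^\circ(\delta))$ is unbounded for every $\delta>0$.

\section{Tame pairs}\label{tamesection}

We first fix the scale. It consists of radii $r_k$ and of finite sets $\Gamma_k\subset\Aut(\C^n)$ which contain $\id$ and are closed under inversion. We denote by $\Pc_k$ the finite family of unbounded open sets
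$$\gamma^{-1}\big({\rm int}\,H(2r_i)\big),\qquad\gamma^{-1}\big(J^{-1}(\B^\circ(1/r_i))\big),\qquad\gamma\in\Gamma_k,\ i\leq k.$$
Start from $r_0=10$ and $\Gamma_0=\{\id\}$. Choose $r_{k+1}$ and $\Gamma_{k+1}$ recursively so that the following conditions hold.

\begin{enumerate}
\item[(S1)] $\Gamma_k\Gamma_k\subset\Gamma_{k+1}$.
\item[(S2)] $r_{k+1}\geq10r_k$. Every $\gamma\in\Gamma_k$ maps $\B(2r_k)$ into $\B(r_{k+1})$, and has Lipschitz constant at most $r_{k+1}/(10r_k)$ on $\B(2r_k)$.
\item[(S3)] Some $S\in\Gamma_{k+1}$ satisfies $|SJ-\id|\leq1/r_k$ on $\B(r_k)$ and maps $Z\cap\B(r_k)$ into $H(2r_k+1)$.
\item[(S4)] For all $P\in\Pc_k$ and $i\leq k$, some $T\in\Gamma_{k+1}$ satisfies $|T-\id|\leq1/r_i$ on $\B(r_i+1)$ and maps $H(2r_i)\cap\B(r_k)$ into $P$.
\end{enumerate}

At each step there are finitely many requirements. Condition (S3) can be met by Proposition \ref{model}, and (S4) by Lemma \ref{contraction}. Both $\Gamma_k$ and $\Pc_k$ increase with $k$. We set
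$$C_m=Z\cap\B(r_m).$$

\begin{definition}
Let $g\colon\C^n\to\C^n$ be holomorphic, let $C\subset\C^n$ be any subset, and let $0\leq k\leq l$ be integers. The pair $(g,C)$ has {\sl type} $(k,l)$ if $C\subset\B(r_l)$ and there exists $\gamma\in\Gamma_l$ such that
\begin{equation}\label{type}
|\gamma g-\id|\leq1/r_k\ \text{ on }\B(r_k),\qquad\gamma(C)\subset H(2r_k).
\end{equation}
Let $d(g,C;k)$ be the least $l\geq k$ for which this holds, or $+\infty$ if there is none. The pair $(g,C)$ is {\sl tame} if $d(g,C;k)/k\to1$ as $k\to\infty$.
\end{definition}

A pair of type $(k,l)$ has type $(k',l')$ whenever $k'\leq k$ and $l'\geq l$. Thus $d(g,C;k)$ is nondecreasing in $k$. It does not increase when $C$ is replaced by a subset. If $(g,C)$ is tame, then $C$ is bounded.

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $k\geq m$, then $\big(J,\,C_m\cup\B(2/r_{k+2})\big)$ has type $(k,k+1)$. In particular $(J,C_m)$ is tame.
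\item Let $k\leq l$, $\Phi\in\Gamma_l$, and let $\sigma$ be an entire map with $|\sigma-\id|\leq1/r_k$ on $\B(r_k)$. Then $(\Phi\sigma,\emptyset)$ has type $(k,l)$.
\item If $(g,C)$ has type $(k,l)$, then $g(\B(r_k))\subset\B(r_{l+1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take the map $S$ of (S3). Since $0\in Z$, we have $S(0)\in H(2r_k+1)$. By (S2) at level $k+1$, $|S-S(0)|\leq1$ on $\B(2/r_{k+2})$.

(2) Take $\gamma=\Phi^{-1}$.

(3) We have $g(\B(r_k))\subset\gamma^{-1}(\B(2r_l))$, and (S2) applies to $\gamma^{-1}$.
\end{proof}

The next lemma moves $C$ to a prescribed place at the cost of three levels.

\begin{lemma}\label{steering}
Let $(g,C)$ have type $(k,l)$, and let $P\in\Pc_{l+1}$. There exists $\theta\in\Gamma_{l+3}$ such that $|\theta g-\id|\leq2/r_k$ on $\B(r_k)$ and $\theta(C)\subset P$.
\end{lemma}
\begin{proof}
Let $\gamma$ be as in (\ref{type}). Then $\gamma g(\B(r_k))\subset\B(r_k+1)$, and by (S2) we have $\gamma(C)\subset H(2r_k)\cap\B(r_{l+1})$. Let $T\in\Gamma_{l+2}$ be given by (S4) at level $l+1$ with $i=k$, and put $\theta=T\gamma$.
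\end{proof}

\begin{lemma}\label{composition}
Suppose that $(g,C)$ has type $(k+1,l)$ and that $(g',C')$ has type $(l+2,l')$. Then $(g'g,\ g'(C)\cup C')$ has type $(k,l'+4)$. In particular, if $(g,C)$ and $(g',C')$ are tame, then so is $(g'g,\ g'(C)\cup C')$.
\end{lemma}
\begin{proof}
By Lemma \ref{basic}(3), the set $g'(C)\cup C'$ lies in $\B(r_{l'+1})$. Let $\gamma\in\Gamma_l$ realize the type of $(g,C)$. Apply Lemma \ref{steering} to $(g',C')$ and to $P=\gamma^{-1}({\rm int}\,H(2r_k))$. We obtain $\theta\in\Gamma_{l'+3}$ with
$$|\theta g'-\id|\leq2/r_{l+2}\ \text{ on }\B(r_{l+2}),\qquad\gamma\theta(C')\subset H(2r_k).$$
By (S2) at level $l+1$,
\begin{equation}\label{error}
|\gamma\theta g'(y)-\gamma(y)|\leq\frac{r_{l+2}}{10r_{l+1}}\cdot\frac2{r_{l+2}}\leq\frac1{5r_k},\qquad y\in\B(r_{l+1}).
\end{equation}
The ball $\B(r_{l+1})$ contains $C$ and $g(\B(r_k))$. Taking $y=g(z)$ in (\ref{error}) gives
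$$|\gamma\theta g'g(z)-z|\leq\frac1{5r_k}+\frac1{r_{k+1}}\leq\frac1{r_k},\qquad z\in\B(r_k).$$
Taking $y\in C$ gives $\gamma\theta g'(C)\subset H(2r_{k+1}-1)\subset H(2r_k)$. Thus $\gamma\theta\in\Gamma_{l'+4}$ realizes the asserted type.

We have proved that
$$d\big(g'g,\,g'(C)\cup C';k\big)\leq d\big(g',C';\,d(g,C;k+1)+2\big)+4,$$
and the statement on tame pairs follows.
\end{proof}

\section{Existence of tame chains}\label{chainsection}

\begin{definition}
Let $\tau\leq\omega_1$. A {\sl chain of length} $\tau$ is a family $(g_{\alpha,\beta})_{\alpha\leq\beta<\tau}$ of univalent self-maps of $\C^n$ such that
$$g_{\alpha,\alpha}=\id,\qquad g_{\beta,\beta'}\,g_{\alpha,\beta}=g_{\alpha,\beta'},\qquad g_{\alpha,\alpha+1}=J.$$
Given a chain, we set
$$K^m_{\alpha,\beta}=\bigcup_{\alpha\leq\xi<\beta}g_{\xi+1,\beta}(C_m).$$
The chain is {\sl tame} if the following conditions hold.
\begin{enumerate}
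\item[(C1)] For every limit ordinal $\lambda<\tau$ we have $\bigcup_{\alpha<\lambda}g_{\alpha,\lambda}(\C^n)=\C^n$.
\item[(C2)] For every limit ordinal $\lambda<\tau$, every $m$ and every $\delta>0$, there exists $\alpha<\lambda$ such that $J(K^m_{\alpha,\lambda})\subset\B(\delta)$.
\item[(C3)] For every successor ordinal $\beta<\tau$, every $\alpha<\beta$ and every $m$, the pair $(g_{\alpha,\beta},K^m_{\alpha,\beta})$ is tame.
\end{enumerate}
\end{definition}

The sets $K^m_{\alpha,\beta}$ increase with $m$, and
\begin{equation}\label{additive}
K^m_{\beta,\beta+1}=C_m,\qquad K^m_{\alpha,\beta'}=g_{\beta,\beta'}(K^m_{\alpha,\beta})\cup K^m_{\beta,\beta'}\quad(\alpha\leq\beta\leq\beta').
\end{equation}

\begin{lemma}\label{successor}
Let $\beta$ be zero or a countable successor ordinal. Every tame chain of length $\beta+1$ extends to a tame chain of length $\beta+2$.
\end{lemma}
\begin{proof}
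Set $g_{\alpha,\beta+1}=Jg_{\alpha,\beta}$. Only (C3) has to be checked, and it follows from (\ref{additive}), Lemma \ref{basic}(1) and Lemma \ref{composition}.
\end{proof}

\begin{proposition}\label{limit}
Let $\lambda$ be a countable limit ordinal. Every tame chain of length $\lambda$ extends to a tame chain of length $\lambda+2$.
\end{proposition}
\begin{proof}
Choose successor ordinals $\alpha_0<\alpha_1<\cdots$ with supremum $\lambda$, and enumerate $\lambda=\{\xi_0,\xi_1,\dots\}$. Write $h_{i,j}=g_{\alpha_i,\alpha_j}$, $h_j=h_{j,j+1}$ and $\eta_j=1/(j+1)$.

\smallskip
{\sl Step 1: the correcting automorphisms.}
We choose recursively positive integers $k_j$ and automorphisms $\theta_j\in\bigcup_k\Gamma_k$. We set $\Phi_0=\id$ and $\Phi_{j+1}=\Phi_j\theta_j$.

Suppose that $\Phi_j$ is given. Every sufficiently large $k_j$ satisfies the following two conditions, the second one by (C3).
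\begin{enumerate}
\item[(a)] $\Phi_j\in\Gamma_{k_j}$ and $\B(j)\subset\Phi_j(\B(r_{k_j}-1))$. If $j\geq1$, also $k_j\geq2k_{j-1}+16$.
\item[(b)] For every $\xi\in\{\alpha_j,\xi_0,\dots,\xi_j\}$ with $\xi<\alpha_{j+1}$,
$$d\big(g_{\xi,\alpha_{j+1}},K^j_{\xi,\alpha_{j+1}};k\big)\leq(1+\eta_j)k\qquad\text{for all }k\geq k_j.$$
\end{enumerate}
Put $l_j=\lfloor(1+\eta_j)(k_j+1)\rfloor$. By (b) the pair $(h_j,K^j_{\alpha_j,\alpha_{j+1}})$ has type $(k_j+1,l_j)$. By (a) the set $\Phi_j^{-1}(J^{-1}(\B^\circ(1/r_{k_j})))$ belongs to $\Pc_{k_j}$. Hence Lemma \ref{steering} gives $\theta_j\in\Gamma_{l_j+3}$ such that
\begin{equation}\label{near}
|\theta_jh_j-\id|\leq2/r_{k_j+1}\quad\text{on }\B(r_{k_j+1}),
\end{equation}
\begin{equation}\label{placed}
J\Phi_{j+1}(K^j_{\alpha_j,\alpha_{j+1}})\subset\B(1/r_{k_j}).
\end{equation}
By (S1) we have
\begin{equation}\label{level}
\Phi_{j+1}\in\Gamma_{l_j+4}.
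\end{equation}

For $i\leq j$ put $\sigma_{i,j}=\Phi_i^{-1}\Phi_jh_{i,j}$. Then
$$\sigma_{i,j+1}=\Phi_i^{-1}\Phi_j(\theta_jh_j)h_{i,j},\qquad J\Phi_{j+1}h_j=J\Phi_j(\theta_jh_j).$$
By (\ref{near}), the map $\theta_jh_j$ is as close to the identity as we wish on any given bounded set once $k_j$ is large, whichever $\theta_j$ is chosen. The set $K^j_{\alpha_0,\alpha_j}$ is bounded by (C3). For $j\geq1$ we may therefore also require that
\begin{equation}\label{cauchy1}
|\sigma_{i,j+1}-\sigma_{i,j}|\leq2^{-j-1}/r_{k_{j-1}}\quad\text{on }\B(r_{k_{j-1}}),\quad i<j,
\end{equation}
\begin{equation}\label{cauchy2}
|J\Phi_{j+1}h_j-J\Phi_j|\leq2^{-j-1}/r_{k_{j-1}}\quad\text{on }K^j_{\alpha_0,\alpha_j}.
\end{equation}

\smallskip
{\sl Step 2: the extension and condition} (C1).
By (\ref{cauchy1}) the limit $\sigma_i=\lim_j\sigma_{i,j}$ exists uniformly on compacta of $\C^n$. Since $\sigma_{i,i+1}=\theta_ih_i$, (\ref{near}) and (\ref{cauchy1}) give
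\begin{equation}\label{sigma}
|\sigma_i-\id|\leq\frac2{r_{k_i+1}}+\frac1{2r_{k_i}}\leq\frac1{r_{k_i}}\quad\text{on }\B(r_{k_i}).
\end{equation}
By Lemma \ref{hurwitz} each $\sigma_i$ is univalent. Define
$$g_{\alpha_i,\lambda}=\Phi_i\sigma_i=\lim_{j\to\infty}\Phi_jh_{i,j}.$$
Then $g_{\alpha_{i+1},\lambda}h_i=g_{\alpha_i,\lambda}$. For $\alpha<\lambda$ we may thus set $g_{\alpha,\lambda}=g_{\alpha_i,\lambda}\,g_{\alpha,\alpha_i}$, with any $\alpha_i\geq\alpha$. For $\alpha\leq\lambda$ we set $g_{\alpha,\lambda+1}=Jg_{\alpha,\lambda}$. This defines a chain of length $\lambda+2$.

By Lemma \ref{hurwitz} and (a), the image of $g_{\alpha_i,\lambda}$ contains $\B(i)$. This proves (C1).

\smallskip
{\sl Step 3: condition} (C2).
Let $y\in K^i_{\alpha_i,\alpha_{i+1}}$. For every $j\geq i+1$ the point $h_{i+1,j}(y)$ lies in $K^j_{\alpha_0,\alpha_j}$. Summing (\ref{cauchy2}) over these $j$ and using (\ref{placed}), we get $|Jg_{\alpha_{i+1},\lambda}(y)|\leq2/r_{k_i}$. Since
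$$K^m_{\alpha_j,\lambda}=\bigcup_{i\geq j}g_{\alpha_{i+1},\lambda}(K^m_{\alpha_i,\alpha_{i+1}}),$$
it follows that
\begin{equation}\label{tail}
J(K^m_{\alpha_j,\lambda})\subset\B(2/r_{k_j})\qquad\text{for all }j\geq m.
\end{equation}
This proves (C2).

\smallskip
{\sl Step 4: condition} (C3).
The pair $(g_{\lambda,\lambda+1},K^m_{\lambda,\lambda+1})=(J,C_m)$ is tame. Fix $\alpha<\lambda$ and $m$, and write
$$D(k)=d\big(g_{\alpha,\lambda+1},K^m_{\alpha,\lambda+1};k\big).$$
Let $j$ be so large that $j>m$, $\alpha<\alpha_j$ and $\alpha\in\{\xi_0,\dots,\xi_{j-1}\}$. Let $k\geq k_{j-1}$, and put $l=\lceil(1+\eta_{j-1})(k+2)\rceil$. We claim that
\begin{equation}\label{claim}
l+12\leq k_j\quad\Longrightarrow\quad D(k)\leq l+15.
\end{equation}
By (\ref{additive}) and (\ref{tail}),
\begin{gather*}
g_{\alpha,\lambda+1}=J\circ(\Phi_j\sigma_j)\circ g_{\alpha,\alpha_j},\\
K^m_{\alpha,\lambda+1}\subset J\Phi_j\sigma_j(K^m_{\alpha,\alpha_j})\cup C_m\cup\B(2/r_{k_j}).
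\end{gather*}
Assume $l+12\leq k_j$. The three factors have the following types.
\begin{itemize}
\item The pair $(g_{\alpha,\alpha_j},K^m_{\alpha,\alpha_j})$ has type $(k+2,l)$, by (b) at step $j-1$.
\item The pair $(\Phi_j\sigma_j,\emptyset)$ has type $(l+2,l+4)$. This follows from Lemma \ref{basic}(2), (\ref{sigma}) and (\ref{level}), because $l_{j-1}\leq l$.
\item The pair $\big(J,\,C_m\cup\B(2/r_{k_j})\big)$ has type $(l+10,l+11)$. This follows from Lemma \ref{basic}(1), because $l\geq k_{j-1}\geq m$.
\end{itemize}
By Lemma \ref{composition} the composition of the first two pairs has type $(k+1,l+8)$. By the same lemma the composition of all three has type $(k,l+15)$. This proves (\ref{claim}).

Now let $k$ be large, and let $j$ be the index with $k_{j-1}\leq k<k_j$. If $l+12\leq k_j$, then (\ref{claim}) gives
$$D(k)\leq(1+\eta_{j-1})(k+2)+16.$$
Otherwise $k_j\leq(1+\eta_{j-1})(k+2)+13$. In this case we apply (\ref{claim}) with $j+1$ in place of $j$ and $k_j$ in place of $k$. Its hypothesis holds because $k_{j+1}\geq2k_j+16$, and we get
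$$D(k)\leq D(k_j)\leq(1+\eta_j)(k_j+2)+16.$$
Since $j\to\infty$ as $k\to\infty$, in both cases $D(k)\leq k+o(k)$.
\end{proof}

The union of an increasing family of tame chains is a tame chain. Hence transfinite recursion gives the following

\begin{corollary}\label{chain}
There exists a tame chain of length $\omega_1$.
\end{corollary}

\section{Normality of the direct limit}\label{normalsection}

Fix a tame chain of length $\omega_1$, and let $M$ be its direct limit. Thus there are open holomorphic embeddings $f_\alpha\colon\C^n\to M$ with
$$f_\beta\,g_{\alpha,\beta}=f_\alpha,\qquad M=\bigcup_{\alpha<\omega_1}M_\alpha,\qquad M_\alpha=f_\alpha(\C^n).$$
Any two points lie in a common $M_\alpha$, so $M$ is a connected Hausdorff complex manifold. We have
$$M_{\xi+1}\setminus M_\xi=f_{\xi+1}(Z)\neq\emptyset.$$
By (C1), $M_\lambda=\bigcup_{\alpha<\lambda}M_\alpha$ for every limit ordinal $\lambda$. Hence the sets $f_{\xi+1}(Z)$ cover $M\setminus M_0$. We put
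$$w_\xi=f_{\xi+1}(0)\in M_{\xi+1}\setminus M_\xi.$$

A subset of $M$ will be called {\sl bounded} if it lies in some $M_\alpha$. The bounded subsets are exactly the Lindel\"of ones. In particular $M$ is not Lindel\"of, and so it is not metrizable.

\begin{lemma}\label{club}
Let $A\subset M$ be unbounded. Then $w_\lambda\in\overline{A\cap M_\lambda}$ for all $\lambda$ in some club.
\end{lemma}
\begin{proof}
The set $A$ meets $f_{\xi+1}(Z)$ for uncountably many $\xi$. Hence there exists $m$ such that
$$X=\{\xi:A\cap f_{\xi+1}(C_m)\neq\emptyset\}$$
is uncountable. Let $\lambda$ be a limit point of $X$, and let $\delta>0$. Take $\alpha<\lambda$ as in (C2). For $\alpha\leq\xi<\lambda$ we have
\begin{equation}\label{converge}
f_{\xi+1}(C_m)\subset f_\lambda(K^m_{\alpha,\lambda})\subset M_\lambda\cap f_{\lambda+1}(\B(\delta)).
\end{equation}
Some such $\xi$ belongs to $X$, and the sets $f_{\lambda+1}(\B(\delta))$ form a neighborhood basis of $w_\lambda$.
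\end{proof}

\begin{lemma}\label{thickening}
Let $A\subset M_\alpha$ be closed in $M$. There exists an open set $U\supset A$ whose closure in $M$ is contained in $M_\alpha$.
\end{lemma}
\begin{proof}
Identify $M_\alpha$ with $\C^n$ by means of $f_\alpha$. For $a\in\C^n$ let $k(a)$ be the least $k$ such that $|a|+2\leq r_k$. Let $U$ be the union of the open balls with center $a\in A$ and radius $1/r_{3k(a)}$.

Assume by contradiction that a sequence $u_i\in U$ converges to a point $x\notin M_\alpha$. Choose $a_i\in A$ with $|u_i-a_i|<1/r_{3k(a_i)}$. The sequence $u_i$ leaves every compact subset of $M_\alpha$, and hence $k(a_i)\to\infty$.

Choose a successor ordinal $\beta>\alpha$ with $x\in M_\beta$, and write $g=g_{\alpha,\beta}$. By (C3) and Lemma \ref{basic}(3),
\begin{equation}\label{growth}
g(\B(r_k))\subset\B(r_{2k})\qquad\text{for all large }k.
\end{equation}
For large $i$ the Cauchy estimates then give $\|dg\|\leq r_{2k(a_i)}$ on the unit ball centered at $a_i$. Therefore
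$$|g(u_i)-g(a_i)|\leq\frac{r_{2k(a_i)}}{r_{3k(a_i)}}\leq10^{-k(a_i)}\to0.$$
Since $f_\beta(g(u_i))\to x$, also $f_\beta(g(a_i))\to x$. This means that $a_i\to x$ in $M$. Hence $x\in A\subset M_\alpha$, a contradiction.
\end{proof}

\begin{theorem}\label{main}
For every $n\geq 2$ there exists a complex manifold $M$ of dimension $n$ which is collectionwise normal, countably paracompact and not metrizable. Moreover:
\begin{enumerate}
\item every countable subset of $M$ lies in a dense open subset biholomorphic to $\C^n$; in particular $M$ is separable;
\item any two closed non-Lindel\"of subsets of $M$ intersect;
\item $M$ contains a closed copy of the ordinal space $\omega_1$;
\item every holomorphic function on $M$ is constant.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $M$ be the manifold constructed above. We already know that it is not metrizable. By Lemma \ref{club}, countably many unbounded closed sets always have a common point. This proves (2).

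{\sl Normality.} Let $A$ and $A'$ be disjoint closed sets. By (2) we may assume that $A\subset M_\alpha$. Let $U$ be given by Lemma \ref{thickening}. Since $M_\alpha$ is metrizable, there is an open set $V$ with $A\subset V\subset U$ whose closure in $M_\alpha$ does not meet $A'$. The closure of $V$ in $M$ lies in $\overline U\subset M_\alpha$, so it does not meet $A'$ either.

{\sl Collectionwise normality.} Every uncountable subset of $M$ has an accumulation point. This is clear for a bounded set. For an unbounded set it follows from Lemma \ref{club}, because $w_\lambda\notin M_\lambda$. Hence every discrete family of nonempty closed sets is countable, and normality implies collectionwise normality.

{\sl Countable paracompactness.} Let $(A_i)$ be a decreasing sequence of closed sets with empty intersection. They cannot all be unbounded, so $A_i\subset M_\alpha$ for some $\alpha$ and all large $i$. For these $i$ let $G_i$ be the open $1/i$-neighborhood of $A_i$ in $M_\alpha\cong\C^n$, and for the remaining ones let $G_i=M$. Then $\bigcap_iG_i=\emptyset$.

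{\sl Proof of} (1). Since $J$ has dense image, $M_0$ is dense in every $M_\alpha$ by induction on $\alpha$. Hence every $M_\alpha$ is dense in $M$. Every countable set is bounded.

{\sl Proof of} (3). The map $\xi\mapsto w_\xi$ is injective. It is continuous by (\ref{converge}), since $0\in C_0$. Closed subsets of $\omega_1$ are sequentially compact and $M$ is first countable, so this map is closed.

{\sl Proof of} (4). Let $u\colon M\to\R$ be continuous. For rational numbers $s<t$, one of the sets $\{u\leq s\}$ and $\{u\geq t\}$ is bounded, by (2). Take $M_\alpha$ containing all the bounded sets that occur in this way. Then $u$ is constant on $M\setminus M_\alpha$.

It follows that a holomorphic function $\varphi$ on $M$ equals a constant $c$ on $M\setminus M_\alpha$ for some $\alpha$. Thus the entire function $\psi=\varphi\circ f_{\alpha+1}-c$ vanishes on $Z$. Suppose that $\psi\not\equiv0$. Then there is a complex line through $0$ which contains a circle centered at $0$ on which $\psi$ has no zeros. This circle is a compact subset of $J(\C^n)$. Proposition \ref{model}, with $C=\{0\}$ and $R\to\infty$, gives automorphisms which are uniformly bounded on the circle and unbounded at $0$. This contradicts the maximum principle. Hence $\varphi=c$ on $M_{\alpha+1}$, and so on $M$.
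\end{proof}

\begin{remark}
The quantitative part of (C3) enters the proof of Theorem \ref{main} only through (\ref{growth}). It says that all the maps $g_{\alpha,\beta}$ with $\beta$ a successor eventually satisfy the same growth bound. This is what makes the construction independent of the value of $\mathfrak b$.
\end{remark}

\section{Products with the long line}\label{productsection}

We conclude by showing that the simplest normal non-metrizable manifolds could not have served in Theorem \ref{main}. Let $\Lo_+$ be the open long ray. We regard the nonzero countable ordinals as points of $\Lo_+$.

\begin{theorem}\label{longline}
Let $\Lo$ be the long line or the open long ray, and let $Y$ be a nonempty topological manifold. Then no complex manifold is homeomorphic to $\Lo\times Y$.
\end{theorem}
\begin{proof}
Passing to an open subset, it suffices to exclude a complex structure on $\Lo_+\times\R^d$. Assume that there is one. For a countable ordinal $\alpha>1$ and an integer $i\geq1$ set
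$$U_{\alpha,i}=(1,\alpha)\times\{y\in\R^d:|y|<1/i\}.$$

We claim that for every $\alpha$ some $U_{\alpha,i}$ is Kobayashi hyperbolic. Fix a Hermitian metric on a metrizable neighborhood of the compact set $\overline{U_{\alpha,1}}$. If the holomorphic maps from the unit disc to $U_{\alpha,i}$ have uniformly bounded derivatives at $0$, then $U_{\alpha,i}$ is hyperbolic. If this fails for every $i$, Brody's reparametrization lemma \cite{Brody} gives a nonconstant holomorphic map from $\C$ with values in
$$\bigcap_i\overline{U_{\alpha,i}}=[1,\alpha]\times\{0\}.$$
This is impossible, since an arc contains no topological disc.

Hence there is a single $i$ such that $U_{\alpha,i}$ is hyperbolic for uncountably many $\alpha$, and therefore for all $\alpha$. Let $U=\bigcup_\alpha U_{\alpha,i}$. Every finite chain of holomorphic discs in $U$ lies in some $U_{\alpha,i}$. Thus the Kobayashi pseudodistance $k_U$ is the infimum of the distances $k_{U_{\alpha,i}}$. A nonincreasing $\omega_1$-sequence of positive real numbers is eventually constant. It follows that $k_U$ is a distance.

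Since $k_U$ is continuous, the map $\xi\mapsto(\xi,0)$ is a continuous injection of the ordinal interval $[2,\omega_1)$ into the metric space $(U,k_U)$. Its image is sequentially compact, hence separable. Therefore the image of some initial segment $[2,\alpha]$ is dense in it. That segment is compact, so its image is the whole image. This contradicts injectivity.
\end{proof}

The manifold of Theorem \ref{main} is separable, and the proof makes no attempt to keep the closures of the sets $M_\alpha$ bounded. We leave open the following question: is there in ZFC a normal non-metrizable complex manifold in which every countable set has Lindel\"of closure?

\end{document}
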